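\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}{\mathcal{D}_{c_1,c_2,I}}
\newcommand{\prob}{t\textsc{uni-HDS}_{c_1,c_2,I}}

\title{A complete dichotomy theorem for uniform hypergraphic degree sequences with prescribed edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the $t$-uniform hypergraphicality problem, $t\ge3$, when the degrees lie between $c_1\binom{n-1}{t-1}$ and $c_2\binom{n-1}{t-1}$ and the edge density $\sigma$ is prescribed or confined to an interval. An explicit surface in the space of triples $(c_1,c_2,\sigma)$ separates always graphic classes from NP-complete ones. On the surface itself the problem is solvable in linear time, except along $t-2$ curves, where it is NP-complete. The proof rests on a theorem about dense and sparse sequences alike. To given degree bounds and degree sum we attach an easily computed integer $\kappa$. If $\kappa\le-2$, every sequence with these parameters is graphic. If $\kappa$ is large, these sequences encode every 3-CNF formula with $\Omega(\kappa)$ clauses. Away from $t$ explicit breakpoints, graphicality can be decided in time $O(n)+2^{O(\kappa\log\kappa)}$. This contains the dichotomy theorem of Logsdon, Maheshwari, Mikl\'os and Zhang, and describes the transition between its two cases.
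\end{abstract}

\section{Introduction}

A sequence $D=(d_1,\dots,d_n)$ is \emph{graphic} if it lists the degrees of some graph, called a \emph{realization} of $D$. For simple graphs this property can be tested in polynomial time, by the algorithm of Havel \cite{Havel} and Hakimi \cite{Hakimi} or by the inequalities of Erd\H{o}s and Gallai \cite{EG}. For 3-uniform hypergraphs the same question is NP-complete, by a theorem of Deza \emph{et al.} \cite{Deza}. One would therefore like to know which restrictions on the degrees make it tractable.

Li and Mikl\'os \cite{LM} found a range of degrees of order $n^2$ in which every long sequence with sum divisible by $3$ has a 3-uniform realization. In 2024, Logsdon, Maheshwari, Mikl\'os and Zhang \cite{LMMZ} found the threshold for this phenomenon. For degrees between $c_1\binom{n-1}2$ and $c_2\binom{n-1}2$, they gave a value $c_1^*(c_2)$ such that long sequences are always graphic if $c_1>c_1^*$, and the problem is NP-complete if $c_1<c_1^*$. It is NP-complete already for the lower bound $c_1^*\binom{n-1}2-n^{1+\eps}$.

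In 2025, Mikl\'os, Ruszink\'o and Zavalnij \cite{MRZ} proved a dichotomy for sparse $t$-uniform sequences, in terms of the exponents of the two degree bounds. They noted that the case $c_1=c_1^*$ was unresolved, and proposed to look for transitions that also involve the degree sum. For graphs, classes with given degree bounds and degree sum are the simple regions of Erd\H{o}s, Mikl\'os and Soukup \cite{EMS}. In 2026, Brown and Mikl\'os \cite{BM} showed that hypergraphicality is fixed-parameter tractable in the number of distinct degrees.

In this paper we add the degree sum as a parameter and classify all the resulting dense classes, the critical ones included, in every uniformity (Theorem~\ref{thm:dichotomy}). Most critical classes are solvable in linear time, but some are NP-complete. For example, it is NP-complete to recognize the degree sequences of 3-uniform hypergraphs of density $\frac12$ with degrees between $\frac14\binom{n-1}2$ and $\frac34\binom{n-1}2$. If $\frac14$ is increased or $\frac34$ is decreased by any small constant, all long sequences in the class become graphic.

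The classification follows from Theorem~\ref{thm:depth}, which needs no assumption on the density. It measures by an integer, the \emph{depth}, how far a class extends beyond the always graphic range. Its algorithmic part shows that, away from certain breakpoints, only $O(\text{depth})$ degrees matter individually. The others matter only through two sums. Its hardness part embeds an instance of size proportional to the depth while meeting the prescribed degree sum exactly.

Several tools come from earlier work. Ordering the edges by their number of large degree vertices, and placing a hard instance between the large and the small degrees, are ideas of \cite{LMMZ}. Rigidity is proved by the weight argument of \cite{Deza}. The integer program on edge types is that of \cite{BM}, and we solve it with an algorithm of Rohwedder and W\k{e}grzycki \cite{RW}.

Theorem~\ref{thm:depth} does not classify the classes of small depth that lie near a breakpoint. These are not needed for the dense dichotomy, and Observation~\ref{obs:needed} shows that the depth alone cannot classify them.

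\section{Preliminaries}

Fix $t\ge3$. A \emph{hypergraph} $H$ is a set of $t$-subsets of $[n]=\{1,\dots,n\}$, and from now on \emph{graphic} refers to such realizations. We write $d_H(v)$ for the degree of $v$, $d_H(Y)=\sum_{v\in Y}d_H(v)$, $x_+=\max(x,0)$ and $N=\binom{n-1}{t-1}$. Running times count operations on integers of $O(\log n)$ bits. Implicit constants depend only on $t$ and, where they occur, on $c_1,c_2,I$.

\begin{definition}
Let $0<c_1<c_2<1$, and let $I\subseteq[c_1,c_2]$ be a closed interval, possibly a single point. For computability, $c_1$, $c_2$ and the endpoints of $I$ are algebraic numbers. The class $\cls$ consists of the integer sequences $(d_1,\dots,d_n)$ such that
\begin{enumerate}
\item $c_1N\le d_v\le c_2N$ for all $v$, and
\item $\sum_vd_v=t\lfloor\sigma\binom nt\rfloor$ for some $\sigma\in I$.
\end{enumerate}
The problem $\prob$ asks whether a given member of $\cls$ is graphic.
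\end{definition}

For $t=3$ and $I=[c_1,c_2]$ this is the problem of \cite{LMMZ}.

\begin{definition}[Hinge flips]
A \emph{hinge flip} from $v$ to $v'$ replaces an edge $e$ with $v\in e$, $v'\notin e$ by the non-edge $e-v+v'$. A sequence \emph{majorizes} another of the same length and sum if, for every $i$, its $i$ largest entries have at least as large a sum as those of the other.
\end{definition}

A hinge flip from $v$ to $v'$ exists whenever $d_H(v)>d_H(v')+1$ \cite{LM,MRZ}. Moreover, an integer sequence can be turned into any integer sequence that it majorizes, up to order, by moving units from larger to smaller entries \cite{MOA}. This gives the following lemma.

\begin{lemma}\label{lem:flip}
If the degrees of $H$ on $Y\subseteq[n]$ majorize an integer sequence, then hinge flips between vertices of $Y$ turn them into that sequence, up to order.
\end{lemma}

\begin{theorem}[\cite{RW}]\label{thm:RW}
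An integer program with $q$ equations, $p$ variables, integer coefficients of absolute value at most $t$, and variables confined to intervals of length at most $U$, can be solved in time $p^{q+1}\cdot O(qt)^q\cdot\log U$.
\end{theorem}

\begin{definition}[Critical densities]
Put
\[
\phi_j(x)=\Ex(\Bin(t,x)-j)_+,\qquad \pi_j(x)=\Pr[\Bin(t-1,x)\ge j].
\]
For $\sigma\in[c_1,c_2]$ let $\alpha=(\sigma-c_1)/(c_2-c_1)$ and
\[
\Gamma_j(\sigma)=t\alpha c_2-j\sigma-\phi_j(\alpha)\quad(0\le j\le t),\qquad
\Gamma(\sigma)=\max_{1\le j\le t-1}\Gamma_j(\sigma).
\]
We call $\sigma$ \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\Gamma(\sigma)$ is negative, zero or positive. It is a \emph{corner} if $\Gamma_j(\sigma)=\Gamma_{j+1}(\sigma)=0$ for some $1\le j\le t-2$.
\end{definition}

We will see in Section~\ref{sec:dense} that corners are critical, and that they form the $t-2$ curves $c_1=\pi_{j+1}(\alpha)$, $c_2=\pi_j(\alpha)$, $0<\alpha<1$. For $t=3$ the curve is
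\[
(c_1,c_2,\sigma)=(\alpha^2,\ 2\alpha-\alpha^2,\ 3\alpha^2-2\alpha^3).
\]
We can now state the main result.

\begin{theorem}[\textbf{Dichotomy Theorem}]\label{thm:dichotomy}
Let $t\ge3$ and let $c_1,c_2,I$ be as above.
\begin{enumerate}
\item[(I)] If every $\sigma\in I$ is subcritical, then every sufficiently long sequence in $\cls$ is graphic.
\item[(II)] If $I$ contains a supercritical density or a corner, then $\prob$ is NP-complete.
\item[(III)] In the remaining case, $\prob$ is solvable in linear time.
\item[(IV)] In the case of (III), relax the lower bound on the degrees to $c_1N-sn^{t-2}$, where $s=s(n)$ is an integer computable in time polynomial in $n$, and $2\le s=o(n)$. Then graphicality can be decided in time $O(n)+2^{O(s\log s)}$. Once $s$ exceeds a constant, 3-SAT with $\Omega(s)$ clauses reduces to the sequences of length $n$, in time polynomial in $n$.
\end{enumerate}
\end{theorem}

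\begin{corollary}\label{cor:free}
Let $I=[c_1,c_2]$ and
\[
c_1^*=\max_{0<\alpha<1,\ 1\le j\le t-1}\frac{(t-j)\alpha c_2-\phi_j(\alpha)}{j(1-\alpha)}.
\]
Then $\prob$ is solvable in linear time if $c_1\ge c_1^*$, and is NP-complete otherwise. For degrees between $c_1^*N-g$ and $c_2N$, the problem is in P if $g=O(n^{t-2}\log n/\log\log n)$, is solvable in time $2^{n^{o(1)}}$ if $g\le n^{t-2+o(1)}$, and is NP-complete if $g\ge n^{t-2+\eps}$ for a fixed $\eps>0$.
\end{corollary}

The general result behind Theorem~\ref{thm:dichotomy} concerns the following classes.

\begin{definition}[Regions, depth and breakpoints]\label{def:region}
Let $1\le\delta\le\Delta<N$ and $E$ be integers with $n\delta\le tE\le n\Delta$. The \emph{region} $\mathcal R(n,E,\delta,\Delta)$ consists of the integer sequences of length $n$ with entries in $[\delta,\Delta]$ and sum $tE$. Let $M(k)$ be the maximum of $d_H([k])$ over all hypergraphs with $E$ edges, and put
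\begin{align*}
f_L(k)&=k\Delta-M(k), & a&=\min\{k\ge1:f_L(k)\ge0\},\\
f_S(k)&=tE-(n-k)\delta-M(k), & b&=\max\{k\le n-1:f_S(k)\ge0\}.
\end{align*}
The \emph{depth} of the region is $\kappa=b-a$. For $1\le j\le t$, the \emph{breakpoint} $k_j$ is the least $k$ such that at least $E$ of the $t$-sets have $j$ or more vertices in $[k]$.
\end{definition}

The numbers $a$ and $b$ exist because $f_L(n)\ge0$ and $f_S(0)\ge0$. By Lemma~\ref{lem:M} below, all these quantities can be computed in time $O(n)$.

\begin{theorem}[\textbf{Depth Theorem}]\label{thm:depth}
There is a constant $C=C(t)$ such that the following holds for every region. Put $K=\max(\kappa,2)$.
\begin{enumerate}
\item[(I)] If $\kappa\le-2$, then every sequence in the region is graphic.
\item[(II)] If $|a-k_j|>CK$ for all $j$, then graphicality in the region can be decided in time $O(n)+2^{O(K\log K)}$.
\item[(III)] Given a 3-CNF formula with at most $\kappa/C$ clauses, one can compute, in time polynomial in $n$, a sequence in the region that is graphic if and only if the formula is satisfiable.
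\end{enumerate}
\end{theorem}

Section~\ref{sec:easy} proves Parts (I) and (II) of the Depth Theorem, and Section~\ref{sec:hard} proves Part (III). Section~\ref{sec:dense} deduces the Dichotomy Theorem.

\section{Always graphic and tractable regions}\label{sec:easy}

When $k$ is understood, the \emph{level} of a $t$-set $e$ is $|e\cap[k]|$. Put
\[
h_j(k)=\sum_{i>j}(i-j)\binom ki\binom{n-k}{t-i},\qquad k_0=0,\qquad k_{t+1}=n+1.
\]

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] For $0\le j\le t$ and every $H$ with $E$ edges,
\begin{equation}\label{eq:slack}
jE+h_j(k)-d_H([k])=\sum_{e\in H}(j-|e\cap[k]|)_++\sum_{e\notin H}(|e\cap[k]|-j)_+ .
\end{equation}
Hence $M(k)\le jE+h_j(k)$, with equality if $k_j\le k<k_{j+1}$.
\item[(b)] Both $M(k)/k$ and $(tE-M(k))/(n-k)$ are non-increasing. In particular, $f_L(k)\ge0$ for $k\ge a$, and $f_S(k)\ge0$ for $k\le b$.
\item[(c)] $k_1\le a$, $b<k_t$ and $k_1<k_t$.
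\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $d_H([k])-jE=\sum_{e\in H}(|e\cap[k]|-j)$, which gives \eqref{eq:slack}. If $k_j\le k<k_{j+1}$, the $E$ sets of highest level make the right side zero.

(b) The first ratio is the maximum over $H$ of the mean of the $k$ largest degrees. The second is the minimum over $H$ of the mean of the $n-k$ smallest degrees.

(c) If $1\le k<k_1$, then $M(k)=kN>k\Delta$. If $k_t\le k<n$, then $M(k)=tE$ and $f_S(k)<0$. Finally, every $t$-subset of $[k_t]$ meets $[k_t-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(I)]
Choose $k$ with $b<k<a$, and let $H$ attain $M(k)$. The mean degree of $H$ exceeds $\Delta$ on $[k]$ and is below $\delta$ on the other vertices. So for $i\le k$ its $i$ largest degrees sum to at least $i\Delta$, and for $i\ge k$ its $n-i$ smallest degrees sum to at most $(n-i)\delta$. Thus the degrees of $H$ majorize every sequence in the region, and Lemma~\ref{lem:flip} applies.
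\end{proof}

For the rest of this section, assume that $\kappa\ge-1$ and that the hypothesis of Part (II) holds, with $C$ a large integer. Put
\[
R=(C-1)K,\qquad\rho_1=24tK,\qquad\rho_2=48t\rho_1,\qquad r=2\rho_2,\qquad\eps=r/R.
\]
Implicit constants will not depend on $C$, so every term $O(\eps)$ can be made as small as needed. Since $k_1\le a\le b+1\le k_t$, there is a $j$ with $1\le j\le t-1$ such that
\begin{equation}\label{eq:smooth}
a\ge R,\quad n-b\ge R,\quad\text{and}\quad M(k)=jE+h_j(k)\ \text{ for }a-R\le k\le b+R.
\end{equation}
This is the only consequence of the hypothesis that we use. Let $u(k)=h_j(k+1)-h_j(k)$. This is the number of $t$-sets that contain a given vertex and at least $j$ of $k$ other given vertices. The next lemma says that near $[a,b]$ this count is almost constant, compared with its distance from $\delta$ and $\Delta$.

\begin{lemma}\label{lem:est}
There is a number $u$ such that, with $F_L=\Delta-u$, $F_S=u-\delta$ and $F=\min(F_L,F_S)$, we have $F>0$ and:
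\begin{enumerate}
\item[(a)] $u(k)=u+O(\eps F)$ for $a-r\le k<b+r$;
\item[(b)] for $a-r<k<b+r$ and any vertices $v\le k<v'$, the number of sets of level $j$ containing both $v$ and $v'$ is $O(\eps F/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:M}(b) gives
\[
\frac{tE-M(k)}{n-k}\le M(k+1)-M(k)\le\frac{M(k+1)}{k+1}.
\]
By \eqref{eq:smooth}, it follows that $u(a-R)\ge\delta$ and $u(b+R-1)\le\Delta$. The function $u(k)$ is non-decreasing. With $\mu=a^{j-1}(n-b)^{t-j-1}$, we have
\[
u(k+1)-u(k)=\binom k{j-1}\binom{n-k-2}{t-j-1}=\Theta(\mu)\qquad(a-R/2\le k\le b+R/2),
\]
because $k$ and $n-k$ are within a factor $2$ of $a$ and $n-b$. Take $u=u(a)$. Then $F=\Omega(R\mu)$, that is, $r\mu=O(\eps F)$. This proves (a). The number in (b) is $\binom{k-1}{j-1}\binom{n-k-1}{t-j-1}=O(\mu)$.
\end{proof}

In particular, on $[a-r,b+r]$ each step increases $f_L$ by at most $2F_L$ and decreases $f_S$ by at most $2F_S$.

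Now complement all hypergraphs and reverse the order of the vertices. This maps the region to $\mathcal R(n,\binom nt-E,N-\Delta,N-\delta)$ and preserves graphicality. The new functions $f_L,f_S$ take at $n-k$ the old values $f_S(k),f_L(k)$. Thus $(a,b,j,u)$ becomes $(n-b,n-a,t-j,N-u)$. The depth, \eqref{eq:smooth} and the conclusions of Lemma~\ref{lem:est} are preserved, while $F_L$ and $F_S$ are exchanged. So we may assume that
\[
F=F_S\le F_L .
\]

The key step is the following lemma. In a nearly extremal hypergraph, it moves the whole deficit of the large degrees, and the whole surplus of the small degrees, onto a few vertices.

\begin{lemma}\label{lem:tilt}
Let $a-r<l\le k\le l'<b+r$, and put $L=[l]$, $X=[l']\setminus L$, $S=[n]\setminus[l']$. Let $Q\ge1$ be an integer with $\rho:=8tQ\le r$. Let $H$ be a hypergraph with $E$ edges whose degrees on $X$ lie in $[\delta,\Delta]$, and suppose that
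\[
M(k)-d_H([k])\le QF,\qquad d_H(L)\ge|L|\Delta-QF_L,\qquad d_H(S)\le|S|\delta+QF_S.
\]
Then there are sets $B_L\subset L$ and $B_S\subset S$ of size $\rho$, and a hypergraph $H'$, with the following properties. It has the same degrees as $H$ on $X$, and the same degree sums on $L$ and on $S$. Its mean degree is
\begin{itemize}
\item at most $\Delta-F_L/2$ on $B_L$, and at least $\Delta$ on $L\setminus B_L$;
\item at least $\delta+F_S/2$ on $B_S$, and at most $\delta$ on $S\setminus B_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a $t$-set \emph{misplaced} if it is an edge of level below $j$ or a non-edge of level above $j$. Let $m(v)$ count the misplaced sets containing $v$. By \eqref{eq:slack} and \eqref{eq:smooth},
\[
\sum_vm(v)\le tQF=\rho F/8.
\]
Let $x(v)$ and $y(v)$ count the edges and the non-edges of level $j$ containing $v$. Then
\begin{equation}\label{eq:deg}
\begin{aligned}
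|d_H(v)-u(k-1)-x(v)|&\le m(v)&&(v\le k),\\
|d_H(v)-u(k)+y(v)|&\le m(v)&&(v>k).
\end{aligned}
\end{equation}
Call a set of level $j$ \emph{free} if it avoids $X$, and \emph{fixed} otherwise.

\medskip
\textbf{Choosing $B_L$ and $B_S$.} Sum the first line of \eqref{eq:deg} over $X\cap[k]$. Since $|X|\le3r$ and the degrees on $X$ are at most $\Delta$, only $O(rF_L)$ edges of level $j$ meet $X\cap[k]$. As $|L|\ge R/2$, a vertex of $L$ lies in $O(\eps F_L)$ of them on average. By Lemma~\ref{lem:est}(b), each vertex of $L$ lies in $O(\eps F_L)$ sets of level $j$ that meet $X\setminus[k]$. So a vertex of $L$ lies in $O(\eps F_L)$ fixed edges on average. Choose a $\rho$-set $B_L\subset L$ on which this average is no larger.

In the same way, the second line of \eqref{eq:deg} shows that a vertex of $S$ lies in $O(\eps F_S)$ fixed non-edges on average. Choose a $\rho$-set $B_S\subset S$ on which this average is no larger.

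\medskip
\textbf{Constructing $H'$.} Give each free set $e$ the score $|e\cap B_S|-|e\cap B_L|$. Replace the free edges of $H$ by equally many free sets of highest score. Every free set has $j$ vertices in $L$ and $t-j$ in $S$, so the degree sums on $L$ and $S$ do not change. Neither do the degrees on $X$, the misplaced sets or the fixed edges. Applying \eqref{eq:deg} to $H'$ and using Lemma~\ref{lem:est}, we obtain two implications.
\begin{enumerate}
\item[(i)] Let $Y\in\{L,B_L\}$. If every free edge of $H'$ that meets $Y$ also meets $B_S$, then the mean degree on $Y$ is at most $u+F/8+O(\eps F_L)\le\Delta-F_L/2$.
\item[(ii)] Let $Y\in\{S,B_S\}$. If every free non-edge of $H'$ that meets $Y$ also meets $B_L$, then the mean degree on $Y$ is at least $u-F/8-O(\eps F_S)\ge\delta+F_S/2$.
\end{enumerate}
For $Y=L$ and $Y=S$ these conclusions contradict the hypotheses, since $|L|,|S|>2Q$. Hence some free edge avoids $B_S$, and so has score at most $0$. Likewise, some free non-edge avoids $B_L$, and so has score at least $0$.

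By the choice of $H'$, every free edge therefore has score at least $0$, and every free non-edge has score at most $0$. So (i) applies to $B_L$ and (ii) applies to $B_S$. The bounds on $L\setminus B_L$ and $S\setminus B_S$ follow because $\rho/2\ge Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}(II)]
Use radix sort to arrange the input as $d_1\ge\dots\ge d_n$. Put $k=a+\rho_1$ and $T=\sum_{v>k}(d_v-\delta)$.

\medskip
\textbf{Case 1: $T\ge3KF_S$.} We show that $D$ is graphic. Let $H$ consist of $E$ sets with the largest values of $|e\cap[a-1]|+|e\cap[a]|$. Each of the two terms is a non-decreasing function of their sum, so $H$ attains both $M(a-1)$ and $M(a)$.

Take $L=[a-1]$, $X=\{a\}$ and $S=[n]\setminus[a]$. Then $d_H(L)\ge|L|\Delta$ and $d_H(a)=u(a-1)\in[\delta,\Delta]$. Also,
\[
d_H(S)-|S|\delta=f_S(a)\le f_S(b+1)+2(\kappa+1)F_S\le3KF_S.
\]
Apply Lemma~\ref{lem:tilt} at the index $a$, with $Q=3K$ and $\rho=\rho_1$. The degrees of the resulting hypergraph have these properties:
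\begin{itemize}
\item for $i<a$, the $i$ largest sum to at least $i\Delta$;
\item for $a\le i<k$, the $n-i$ smallest sum to at most $(n-i)\delta+3KF_S\le\sum_{v>i}d_v$;
\item for $i\ge k$, the $n-i$ smallest sum to at most $(n-i)\delta$.
\end{itemize}
So they majorize $D$, and $D$ is graphic.

\medskip
\textbf{Case 2: $T<3KF_S$.} We have $f_S(b)\ge0$, $f_L(a-1)\le0$ and $0\le k-b\le\rho_1+1$. Therefore
\begin{align*}
M(k)-\sum_{v\le k}d_v&=T-f_S(k)\le3KF_S+2(\rho_1+1)F_S\le3\rho_1F,\\
\sum_{v\le k}(\Delta-d_v)&=f_L(k)+M(k)-\sum_{v\le k}d_v\le2(\rho_1+1)F_L+3\rho_1F\le6\rho_1F_L.
\end{align*}
Put $Q=6\rho_1$, so that $8tQ=\rho_2$. Define $L,X,S$ by $l=k-\rho_2$ and $l'=k+\rho_2$. Since $D$ is sorted, $\Delta-d_v\le QF_L/\rho_2$ on $L$ and $d_v-\delta\le T/\rho_2$ on $S$. In particular,
\begin{equation}\label{eq:tails}
d_v\ge\Delta-F_L/2\quad(v\in L),\qquad d_v\le\delta+F_S/2\quad(v\in S).
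\end{equation}

We claim that $D$ is graphic if and only if some hypergraph $H$ has the prescribed degrees on $X$ and the prescribed degree sums on $L$ and on $S$. Necessity is clear. Conversely, such an $H$ satisfies the hypotheses of Lemma~\ref{lem:tilt}. Let $H'$ be the hypergraph that the lemma provides.

For $i\le|L|-\rho_2$, the $i$ largest degrees of $H'$ on $L$ sum to at least $i\Delta$. For $i\le\rho_2$, the $i$ smallest sum to at most $i(\Delta-F_L/2)$. By \eqref{eq:tails}, the degrees of $H'$ on $L$ majorize those of $D$ on $L$. The same holds on $S$, with largest and smallest exchanged. Applying Lemma~\ref{lem:flip} to $L$ and to $S$ proves the claim.

To test the condition, use the $q=2\rho_2+2$ blocks $L$, $S$ and $\{v\}$, $v\in X$. The \emph{type} of a $t$-set lists the sizes of its intersections with the blocks. As in \cite{BM}, take one integer variable for each type, ranging from $0$ to the number of sets of that type, and one equation for the degree sum of each block. There are at most $q^t$ variables. Theorem~\ref{thm:RW} solves this program in time $q^{O(q)}\log n\le2^{O(K\log K)}+O(n)$.
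\end{proof}

\section{The NP-completeness part}\label{sec:hard}

We reduce from a partition problem. Its instances, unlike general degree sequences, carry weights, and we use these to control ties when we fix the number of edges.

\begin{definition}\label{def:zs}
A \emph{zero-sum instance} consists of $m$ items with integer weights $\omega$, where $t\mid m$, such that
\begin{enumerate}
\item[(i)] the total weight is $0$;
\item[(ii)] no non-empty set of fewer than $t$ items has weight $0$;
\item[(iii)] every item lies in a $t$-set of weight $0$.
\end{enumerate}
It is \emph{solvable} if the items can be partitioned into $t$-sets of weight $0$.
\end{definition}

\begin{lemma}\label{lem:zs}
A 3-CNF formula with $c$ clauses can be transformed in polynomial time into a zero-sum instance with $O(c)$ items that is solvable if and only if the formula is satisfiable.
\end{lemma}

The proof uses standard gadgets and is given in Appendix~\ref{app:hard}.

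\begin{proof}[Proof of Theorem~\ref{thm:depth}(III)]
By Lemma~\ref{lem:zs}, it suffices to embed a zero-sum instance with $m\le\kappa/t$ items. Put $l=b-tm\ge a$, $L=[l]$, $X=[b]\setminus L$ and $S=[n]\setminus[b]$. Split $X$ into $t$ copies $X_1,\dots,X_t$ of the set of items.

\medskip
\textbf{Weights.} Let $A=\max|\omega|$ and $P=2t^2A+1$. For a parameter $\lambda\ge\lambda_0:=2AP^t$, define
\[
w(v)=\lambda\quad(v\in L),\qquad w(v)=P^c\omega(v)\quad(v\in X_c),\qquad w(v)=-P^{t+1}\quad(v\in S).
\]
Call a $t$-set positive, zero or negative according to its total weight. By (iii), $X$ contains at least $m$ zero sets.

At $\lambda=\lambda_0$ every set that meets $S$ is negative. Since $b<k_t$, there are then at most $\binom bt-m<E-m$ positive sets. For large $\lambda$ every set that meets $L$ is positive, and there are at least $E$ such sets because $l\ge k_1$.

Fix the least $\lambda\ge\lambda_0$ at which the positive sets and the zero sets meeting $L$ together number at least $E-m$. By minimality, at most $E-m$ sets are positive. This $\lambda$ is rational, and it is found in polynomial time by sorting the values at which the $t$-sets become zero.

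\medskip
\textbf{Constructing $D$.} Let $H$ consist of all positive sets and enough zero sets meeting $L$ to make $E-m$ edges. By hinge flips within $L$ and within $S$, make the degrees within each of these two sets differ by at most $1$. Such a flip exchanges an edge for a non-edge of equal weight. So it exchanges two zero sets meeting $L$, and the description of $H$ remains valid. Let $D$ be the degree sequence of $H$ with $1$ added at every vertex of $X$. Its sum is $tE$.

\medskip
\textbf{$D$ lies in the region.} Adding $m$ zero subsets of $X$ to $H$ gives a hypergraph with $E$ edges. Hence
\[
d_H(L)\le M(l)\le l\Delta,\qquad d_H(S)\ge tE-M(b)\ge(n-b)\delta.
\]
So the degrees on $L$ are at most $\Delta$, and those on $S$ are at least $\delta$.

Suppose that $w(v)>w(v')$. Replacing $v'$ by $v$ turns any non-negative set that contains $v'$ but not $v$ into a positive set. Thus $d_H(v)\ge d_H(v')$. For $v\in L$ and $v'\in X$ the inequality is strict, because $v'$ lies in a zero subset of $X$, which is a non-edge. Therefore all entries of $D$ lie in $[\delta,\Delta]$.

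\medskip
\textbf{One copy is untouched.} A zero set $e$ satisfies
\begin{equation}\label{eq:zero}
|e\cap L|\,\lambda+\sum_{c=1}^tP^c\omega(e\cap X_c)-|e\cap S|P^{t+1}=0.
\end{equation}
Let $e$ and $e'$ be zero sets that meet $L$. Eliminating $\lambda$ gives $\sum_{c=1}^{t+1}\gamma_cP^c=0$ with integers $|\gamma_c|<P$, where
\[
\gamma_c=|e'\cap L|\,\omega(e\cap X_c)-|e\cap L|\,\omega(e'\cap X_c)\qquad(c\le t).
\]
Hence all $\gamma_c$ vanish. By (ii), $e$ and $e'$ meet the same copies, and they meet at most $t-1$ of them. So some copy $X_c$ is disjoint from every zero set that meets $L$. By \eqref{eq:zero} and (ii), a zero set that avoids $L$ lies inside a single copy. Thus every zero set that meets this $X_c$ is contained in it.

\medskip
\textbf{The reduction.} If the instance is solvable, we realize $D$ by adding to $H$ a solution in each copy. Conversely, let $G$ realize $D$. By (i),
\[
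\sum_{e\in G}w(e)=\sum_vw(v)d_v=\sum_{e\in H}w(e)=\sum_{e\text{ positive}}w(e).
\]
So $G$ contains every positive set and no negative set. All edges of $H$ at a vertex of the untouched copy $X_c$ are positive. Hence each vertex of $X_c$ lies in exactly one zero edge of $G$. These edges lie inside $X_c$, and they solve the instance.
\end{proof}

Part (III) holds in every region. In contrast, the condition on the breakpoints cannot be removed from Part (II) unless P${}={}$NP.

\begin{observation}\label{obs:needed}
For $t=3$, graphicality is NP-complete on the union of the regions of depth at most $2$.
\end{observation}

\begin{proof}
We reduce from the unrestricted problem \cite{Deza}. Let $D_0$ have length $m\ge3$, entries between $0$ and $\binom{m-1}2$, and sum divisible by $3$. Take disjoint sets with $|X|=m$ and $|L|=|S|=m^3$, and put $p=m^3+m$. Let $H$ consist of all triples in $L\cup X$ that meet $L$, together with the pairs of a spanning cycle of $L$, each extended by its own vertex of $S$. Add $D_0$ to the degrees on $X$.

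The resulting sequence $D$ lies in a region with $\delta=1$, $\Delta=\binom{p-1}2+2$ and $\binom p3<E\le\binom{p+1}3$. With weights $1,0,-2$ on $L,X,S$, the argument above shows that $D$ is graphic if and only if $D_0$ is. Here $k_3=p+1$, so $b\le p$. Also $k_2\le p-3$, so
\[
f_L(p-3)<(p-3)\Delta-2\binom p3-\binom{p-3}3=1-p<0.
\]
Thus $a\ge p-2$ and $\kappa\le2$.
\end{proof}

\section{Asymptotics of the depth in dense regions}\label{sec:dense}

It remains to estimate the depth of the regions with
\[
\delta=\lceil c_1N\rceil-sn^{t-2},\qquad\Delta=\lfloor c_2N\rfloor,\qquad E=\Big\lfloor\sigma\binom nt\Big\rfloor,\qquad\sigma\in I.
\]
Here $s=0$, except in Part (IV). We assume that $n$ is large, since short sequences can be handled by exhaustive search. The following computations are proved in Appendix~\ref{app:dense}.

\begin{lemma}\label{lem:calc}
Let $1\le j\le t-1$. Then $\phi_j'=t\pi_j$, and $\phi_j''>0$ on $(0,1)$. Uniformly in $x=k/n$,
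\begin{equation}\label{eq:exp}
h_j(k)\Big/\binom nt=\phi_j(x)-\frac{x(1-x)}{2n}\phi_j''(x)+O(n^{-2}).
\end{equation}
Moreover, at every $\sigma$,
\begin{align}
\Gamma_i-\Gamma_{i-1}&=\Pr[\Bin(t,\alpha)\ge i]-\sigma\qquad(1\le i\le t),\label{eq:diff}\\
t\alpha\,(c_2-\pi_j(\alpha))&=\Gamma_j+j(\Gamma_j-\Gamma_{j+1}),\label{eq:idL}\\
t(1-\alpha)(\pi_j(\alpha)-c_1)&=\Gamma_j+(t-j)(\Gamma_j-\Gamma_{j-1}).\label{eq:idS}
\end{align}
\end{lemma}

Since $\Gamma_j(c_1)=-jc_1$ and $\Gamma_j(c_2)=(t-j)(c_2-1)$, a density that is not subcritical has $0<\alpha<1$. By \eqref{eq:diff}, $\Gamma_i$ is concave in $i$, so every corner is critical. By \eqref{eq:idL} for $j$ and \eqref{eq:idS} for $j+1$,
\begin{equation}\label{eq:corner}
\Gamma_j=\Gamma_{j+1}=0\iff c_2=\pi_j(\alpha)\ \text{ and }\ c_1=\pi_{j+1}(\alpha).
\end{equation}

\begin{lemma}\label{lem:near}
If $\kappa\ge-1$, then $\Gamma(\sigma)\ge-O((1+s)/n)$.
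\end{lemma}

\begin{proof}
We have $f_L(k)-f_S(k)=(k-k^*)(\Delta-\delta)$, where
\[
k^*=\frac{tE-n\delta}{\Delta-\delta}=\alpha n+O(1+s).
\]
As $a-1\le b$, we have $f_L(a-1)\le0\le f_S(a-1)$ and $f_S(b+1)\le0\le f_L(b+1)$. Hence $a-1\le k^*\le b+1$.

Let $k$ be the integer in $[k_1,k_t-1]$ nearest to $\lfloor k^*\rfloor$. By Lemma~\ref{lem:M}(c), $|k-k^*|\le2$ and $k\ge a-1$. Since $M$ is non-decreasing, $f_L(k)\ge-\Delta$. Also $M(k)=jE+h_j(k)$ for some $1\le j\le t-1$. By \eqref{eq:exp}, $f_L(k)/\binom nt=\Gamma_j(\sigma)+O((1+s)/n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
\textbf{Part (I).} By compactness, $\Gamma$ is bounded away from $0$ on $I$. Lemma~\ref{lem:near} gives $\kappa\le-2$ for large $n$, and Theorem~\ref{thm:depth}(I) applies.

\medskip
\textbf{Part (II).} A realization is a certificate of polynomial size, so the problem is in NP. Fix an algebraic $\sigma\in I$ that is supercritical or a corner. By Theorem~\ref{thm:depth}(III), it suffices to show that $\kappa=\Omega(\sqrt n)$. Put
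\[
\Phi_j(x)=txc_2-j\sigma-\phi_j(x),\qquad\Psi_j(x)=(t-j)\sigma-t(1-x)c_1-\phi_j(x).
\]
Both equal $\Gamma_j(\sigma)$ at $x=\alpha$. For $1\le j\le t-1$ and $x=k/n$, Lemma~\ref{lem:M}(a) and \eqref{eq:exp} give
\begin{align}
f_L(k)\Big/\binom nt&\ge\Phi_j(x)+\frac{x(1-x)}{2n}\phi_j''(x)-O(n^{-2}),\label{eq:fL}\\
f_S(k)\Big/\binom nt&\ge\Psi_j(x)+\frac{x(1-x)}{2n}\phi_j''(x)-O(n^{-2}).\label{eq:fS}
\end{align}
The rounding of $\delta$, $\Delta$ and $E$ is absorbed in the error term because $t\ge3$.

If $\Gamma_j(\sigma)>0$, both bounds are positive for all $x$ near $\alpha$. Hence $\kappa=\Omega(n)$.

Now let $\Gamma_j(\sigma)=\Gamma_{j+1}(\sigma)=0$. By \eqref{eq:corner},
\[
\Phi_j'(\alpha)=t(c_2-\pi_j(\alpha))=0,\qquad\Psi_{j+1}'(\alpha)=t(c_1-\pi_{j+1}(\alpha))=0.
\]
Use \eqref{eq:fL} with $j$ and \eqref{eq:fS} with $j+1$. Near $\alpha$, both bounds are at least $\Omega(1/n)-O((x-\alpha)^2)$. So $f_L(k)$ and $f_S(k)$ are positive for $|k-\alpha n|\le c\sqrt n$, where $c>0$ is a small constant. Hence $\kappa=\Omega(\sqrt n)$.

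\medskip
\textbf{Parts (III) and (IV).} Here $\max_I\Gamma=0$ and $I$ contains no corner. The critical densities are finite in number, since the $\Gamma_j$ are non-zero polynomials. The algorithm computes the depth and accepts if $\kappa\le-2$. Otherwise, by Lemma~\ref{lem:near} and compactness, $\sigma$ is within $o(1)$ of a critical density $\sigma_0\in I$.

Let $\Gamma_j(\sigma_0)=0$, where $1\le j\le t-1$. We have $\Gamma_0=t\alpha(c_2-1)$ and $\Gamma_t=-t(1-\alpha)c_1$, and $\sigma_0$ is not a corner. Hence $\Gamma_{j\pm1}(\sigma_0)<0$. By \eqref{eq:diff}--\eqref{eq:idS} and continuity, there is an $\eta>0$ such that
\[
\Pr[\Bin(t,x)\ge j+1]+\eta<\sigma<\Pr[\Bin(t,x)\ge j]-\eta,\qquad c_1+\eta<\pi_j(x)<c_2-\eta
\]
whenever $|\sigma-\sigma_0|\le\eta$ and $|x-\alpha|\le\eta$.

The first pair of inequalities gives $k_j\le k<k_{j+1}$ for $|k-\alpha n|\le\eta n$. In this range $M(k+1)-M(k)=(\pi_j(k/n)+O(1/n))N$. So by the second pair, each step increases $f_L$ by $\Theta(N)$ and decreases $f_S$ by $\Theta(N)$. At $k=\lfloor\alpha n\rfloor$,
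\[
f_L(k)=\Gamma_j(\sigma)\binom nt+O(N),\qquad f_S(k)=\Gamma_j(\sigma)\binom nt+(n-k)sn^{t-2}+O(N).
\]
Since $\Gamma_j(\sigma)\le0$, Lemma~\ref{lem:M}(b) yields $a\ge\alpha n-O(1)$ and $b\le\alpha n+O(1+s)$. Together with $a\le b+1$, this shows that $K=O(1+s)=o(n)$, and that $a$ is at distance $\Omega(n)$ from every breakpoint. Theorem~\ref{thm:depth}(II) gives the running times in (III) and (IV).

For $\sigma=\sigma_0$, the same estimates give $a\le\alpha n+O(1)$ and $b\ge\alpha n+\Omega(s)-O(1)$. Theorem~\ref{thm:depth}(III) then gives the reduction in (IV).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The ratios in the definition of $c_1^*$ tend to $0$ as $\alpha\to0$ and to $-\infty$ as $\alpha\to1$. The ratio with $j=t-1$ is positive for small $\alpha$. All of them are below $c_2$, because $\phi_j(\alpha)>c_2(t\alpha-j)$. So the maximum is attained, and $0<c_1^*<c_2$.

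We have $\Gamma_j=(t-j)\alpha c_2-j(1-\alpha)c_1-\phi_j(\alpha)$. Hence $\max_I\Gamma$ has the sign of $c_1^*-c_1$. At a corner, \eqref{eq:corner} gives $d\Gamma_j/d\alpha=-j(c_2-c_1)\ne0$, so there are supercritical densities nearby. Thus there is no corner when $c_1=c_1^*$, and Theorem~\ref{thm:dichotomy} gives all the assertions.
\end{proof}

For $t=3$ the two ratios are $\frac{\alpha}{2(1-\alpha)}(c_2-\alpha^2)$ and $\frac{2\alpha}{1-\alpha}(c_2-\alpha^2)-3\alpha^2$. So $c_1^*$ is the critical value of \cite{LMMZ}.

\appendix

\section{Omitted Proofs from Section~\ref{sec:hard}}\label{app:hard}

The construction adapts the truth-setting cycles and the actual and dummy items of Garey and Johnson \cite{GJ}. A reduction of linear size from 3-dimensional matching to 3-Partition appears in \cite[Appendix A]{Dhar}. We give a proof because we need the additional properties in Definition~\ref{def:zs}.

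\begin{proof}[Proof of Lemma~\ref{lem:zs}]
First pass to one-in-three satisfiability \cite{Schaefer}. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the triples $(\bar\ell_1,v_1,v_2)$, $(\ell_2,v_2,v_3)$ and $(\bar\ell_3,v_3,v_4)$, with new variables $v_i$. The $v_i$ can be set so that each triple has exactly one true literal if and only if the clause is true. List each triple twice, so that every variable occurs at least twice.

\medskip
\textbf{Three partitions.} Replace a variable with $o$ occurrences by a cycle of $2o$ Boolean unknowns in which neighbours must sum to $1$. Alternate unknowns then represent the variable and its negation. Assign one unknown of each kind to every occurrence. Let $T$ be the set of all unknowns.

The two perfect matchings of the cycles give partitions $\mathcal X$ and $\mathcal Y$ of $T$ into pairs, and each pair has \emph{demand} $1$. For each triple, the unknowns representing its literals form a block of demand $1$, and those representing their negations form a block of demand $2$. These blocks form a third partition $\mathcal Z$.

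The formula is satisfiable if and only if the unknowns can be set so that every block sums to its demand. In each partition the demands total $|T|/2$. Since the cycles have length at least $4$, an unknown is determined by its blocks in $\mathcal X$ and $\mathcal Y$.

\medskip
\textbf{Items.} We first use vectors as weights. Take one basis vector for each block, denoted by the name of the block, one basis vector $r_e$ for each $e\in T$, and two more basis vectors $\xi,\zeta$. For $i\in\{0,1\}$ and $x\in\mathcal X$, $y\in\mathcal Y$, $z\in\mathcal Z$, put
\[
x^i=x+i\xi,\qquad y^i=y+i\zeta,\qquad z^i=z-i(\xi+\zeta).
\]
A block $B$ of demand $d$ supplies $d$ items of weight $B^1$ and $|B|-d$ items of weight $B^0$. An unknown $e$ with blocks $x,y,z$ supplies six items, of weights
\[
r_e,\qquad g_e=x+y+z+r_e,\qquad p_e^i=-x^i-y^i,\qquad q_e^i=-z^i-r_e\qquad(i=0,1).
\]
These six sum to $-x-y-z$. As the three partitions have equal total demand, all the weights together sum to $0$.

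Project to $\mathbb Z^4$ by sending the blocks of $\mathcal X,\mathcal Y,\mathcal Z$ and the vectors $r_e$ to the four unit vectors respectively, and $\xi,\zeta$ to $0$. Every item goes to a unit vector or to one of
\[
(-1,-1,0,0),\qquad(0,0,-1,-1),\qquad(1,1,1,1).
\]
So no set of one or two items has weight $0$, and a triple of weight $0$ has one of three projected forms. Comparing the original coordinates shows that the triples of weight $0$ are exactly
\[
\{x^i,y^i,p_e^i\},\qquad\{z^i,r_e,q_e^i\},\qquad\{g_e,p_e^i,q_e^i\},
\]
where $x,y,z$ are the blocks of $e$. Every item lies in one of them.

In a partition into such triples, $r_e$ is grouped with $z^i$ and $q_e^i$ for some $i=i(e)$. Then $g_e$ is grouped with $p_e^{1-i}$ and $q_e^{1-i}$, and so $p_e^i$ is grouped with $x^i$ and $y^i$. Thus $e$ uses one item with superscript $i(e)$ from each of its blocks. Hence a partition exists if and only if some assignment $e\mapsto i(e)$ meets all the demands.

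\medskip
\textbf{Passing to $t$-sets and to integers.} If $t>3$, add a coordinate equal to $t-3$ on the $9|T|$ items above. Add $3|T|(t-3)$ new items, with $-3$ in this coordinate and $0$ elsewhere. A non-empty set of weight $0$ must contain at least three old items, and hence at least $t-3$ new ones. So (i)--(iii) hold, and solvability is unchanged.

Finally, read the vectors as integers in base $t^2+1$. A sum of at most $t$ weights has coordinates of absolute value at most $t^2$, so this creates no new zero sums of at most $t$ items.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:dense}}\label{app:dense}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
For any function $f$, the derivative of $\Ex f(\Bin(t,x))$ is $t\,\Ex[f(Z'+1)-f(Z')]$, where $Z'\sim\Bin(t-1,x)$. This gives $\phi_j'=t\pi_j$ and $\phi_j''=t(t-1)\Pr[\Bin(t-2,x)=j-1]$.

On $\{0,\dots,t\}$, the function $(z-j)_+$ is a linear combination of the functions $\binom zi$, $0\le i\le t$. The mean of $\binom zi$ under $\Bin(t,x)$ is $\binom tix^i$. The mean of $\binom{|e\cap[k]|}i$ over all $t$-sets $e$ is
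\[
\binom ti\prod_{h=0}^{i-1}\frac{k-h}{n-h}=\binom ti\Big(x^i-\frac{x(1-x)}{2n}(x^i)''\Big)+O(n^{-2}).
\]
So \eqref{eq:exp} follows by linearity.

Let $Z\sim\Bin(t,\alpha)$. Then $\phi_{i-1}(\alpha)-\phi_i(\alpha)=\Pr[Z\ge i]$, which is \eqref{eq:diff}. Further,
\begin{align*}
t\alpha\,\pi_j(\alpha)&=\Ex[Z\mathbf 1_{Z>j}]=\phi_j(\alpha)+j\Pr[Z\ge j+1],\\
t(1-\alpha)\pi_j(\alpha)&=\Ex[(t-Z)\mathbf 1_{Z\ge j}]=(t-j)\Pr[Z\ge j]-\phi_j(\alpha).
\end{align*}
By the definition of $\Gamma_j$, we have $t\alpha c_2=\Gamma_j+j\sigma+\phi_j(\alpha)$ and $t(1-\alpha)c_1=(t-j)\sigma-\phi_j(\alpha)-\Gamma_j$. Subtracting and using \eqref{eq:diff} gives \eqref{eq:idL} and \eqref{eq:idS}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} R. Brown and I. Mikl\'os, Fixed-parameter tractability of $t$-uniform hypergraphicality, arXiv:2606.08523.
\bibitem{Deza} A. Deza, A. Levin, S. M. Meesum and S. Onn, Optimization over degree sequences, \emph{SIAM J. Discrete Math.} 32 (2018), 2067--2079. See also arXiv:1901.02272.
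\bibitem{Dhar} A. Dhar, D. Kar, S. Kisfaludi-Bak, H. Le, B. Lewandowski and K. W\k{e}grzycki, Metric planarity testing is hard, arXiv:2610.15682.
\bibitem{EG} P. Erd\H{o}s and T. Gallai, Graphs with prescribed degrees of vertices (in Hungarian), \emph{Mat. Lapok} 11 (1960), 264--274.
\bibitem{EMS} P. L. Erd\H{o}s, I. Mikl\'os and L. Soukup, Fully graphic degree sequences and P-stable degree sequences, arXiv:2405.12013.
\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem{Hakimi} S. L. Hakimi, On realizability of a set of integers as degrees of the vertices of a linear graph I, \emph{J. SIAM} 10 (1962), 496--506.
\bibitem{Havel} V. Havel, A remark on the existence of finite graphs (in Czech), \emph{\v{C}asopis P\v{e}st. Mat.} 80 (1955), 477--480.
\bibitem{LM} R. Li and I. Mikl\'os, Dense, irregular, yet always graphic 3-uniform hypergraph degree sequences, arXiv:2312.00555.
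\bibitem{LMMZ} S. Logsdon, A. Maheshwari, I. Mikl\'os and A. Zhang, A dichotomy theorem on the complexity of 3-uniform hypergraphic degree sequence graphicality, arXiv:2411.19049.
\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer, 2011.
\bibitem{MRZ} I. Mikl\'os, M. Ruszink\'o and B. Zavalnij, A complete dichotomy theorem on the sparse $t$-uniform hypergraphicality problem, arXiv:2512.15356.
\bibitem{RW} L. Rohwedder and K. W\k{e}grzycki, Fine-grained equivalence for problems related to integer linear programming, arXiv:2409.03675.
\bibitem{Schaefer} T. J. Schaefer, The complexity of satisfiability problems, \emph{Proc. 10th STOC} (1978), 216--226.
\end{thebibliography}

\end{document}
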